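\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\vep}{\varepsilon}
\newcommand{\mn}{\mathsf{min}}
\newcommand{\toP}{\stackrel{\Pr}{\to}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of asymptotic normality\\ for the layered Hill estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

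\begin{document}
\maketitle

\begin{abstract}
The layered Hill estimators of Kang and Owada recover the tail exponent of a heavy-tailed density from clusters of extreme points. We give a short proof of their consistency and joint asymptotic normality, with random and with non-random centering, in the full generality of the original theorems. One dominated convergence argument gives all the cumulants of a sum over extreme clusters, in the sparse, critical and dense regimes at once. Second moments then suffice to handle the random threshold. Neither Stein's method nor weak convergence in a function space is needed.
\end{abstract}

\section{Introduction}

Estimating the exponent of a power-law tail is a basic task in Extreme Value Theory. The standard tool is the estimator of Hill \cite{Hill},
$$
H_{m,n}=\frac1m\sum_{i=1}^m\log\frac{X_{(i)}}{X_{(m+1)}},
$$
formed from the largest values $X_{(1)}\ge X_{(2)}\ge\cdots$ in a sample of size $n$. It becomes biased when the very largest observations are lost. Kang and Owada \cite{KO} proposed a remedy based on the layered structure of extremes studied in \cite{ABW,Owada,OA}. Their \emph{$k$th layered Hill estimator} uses the $m^k$ most remote clusters of $k$ points in place of the $m$ most remote points. They proved that these estimators are consistent and, as their main result, that the first $K$ of them are jointly asymptotically normal, with independent limits.

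The proof in \cite{KO}, the only one we know of, goes through a functional central limit theorem. Finite-dimensional convergence is obtained from Stein's method on a dependency graph of cubes; for the third and fourth moment estimates in each of three regimes, the reader is referred to \cite{Owada}. Tightness in a Skorokhod space requires a case analysis of the ways in which four clusters can overlap. A random time change, a truncation of the integral defining the estimator, and Vervaat's lemma then lead to the result.

In this paper we prove all three theorems of \cite{KO} without these steps. The idea is as follows. Let $\nu(t)$ count the clusters beyond distance $tR$, where the deterministic radius $R$ is chosen so that $\E\nu(1)\sim m^k$. Let $\tau$ be the order of $\Var\nu(1)$, and put $X(t)=\tau^{-1/2}(\nu(t)-\E\nu(t))$. If $uR$ is the random threshold, the normalized estimator is exactly
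$$
\int_1^\infty X(t)\frac{\dd t}{t}-\int_1^u X(t)\frac{\dd t}{t}.
$$
The first term is a single Poisson $U$-statistic. The computation that gives its variance also shows that its $r$th cumulant is $O\big((\sqrt\tau/m^k)^{r-2}\big)$, so it is asymptotically normal. The second term is an integral over a shrinking interval, and the Cauchy--Schwarz inequality disposes of it. We never have to bound a supremum of $X$, and this is why tightness is not needed.

The tools are classical. Reducing Hill's estimator to sums over a deterministic threshold is the approach of Hsing \cite{Hsing} and of Rootz\'en, Leadbetter and de Haan \cite{RLH} for time series. Cumulants were applied to subgraph counts by Janson \cite{Janson}. For Poisson $U$-statistics, the expansion in connected diagrams and its use for normal approximation can be found in Last, Penrose, Schulte and Th\"ale \cite{LPST} and in Schulte and Th\"ale \cite{ST}; we include the short derivation. We linearize the threshold by the argument of Ghosh \cite{Ghosh}. From \cite{KO,Owada} we keep the rescaling by which means and variances are computed. The use of disjoint annuli to separate the layers, and of a thin shell to bound the bias, also comes from \cite{KO}. No result of these two papers is assumed.

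Section \ref{sec:def} defines the estimators, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves them. Theorems \ref{t:cons}, \ref{t:clt} and \ref{t:center} correspond to the theorems with the same numbers in \cite{KO}. The appendices check that our assumptions cover those of \cite{KO} and state the textbook facts we use.

Two limitations should be noted. First, the limit theorems of \cite{KO} for random measures and processes, which serve there as intermediate steps, are bypassed and not reproved. Second, like \cite{KO}, we treat Poisson samples from a spherically symmetric density.

As for notation, $|\cdot|$ is the Euclidean norm of a vector or the cardinality of a set, $s_{d-1}$ is the area of the unit sphere in $\R^d$, and $\log_+t=\log(t\vee1)$. For a finite set or tuple $\Y$ of points, $\mn(\Y)$ is the smallest of their norms. We write $\kappa_r(F)$ for the $r$th cumulant of $F$, and $\Rightarrow$ for convergence in distribution. Unspecified limits are taken as $n\to\infty$.

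\section{Layered Hill estimators}\label{sec:def}

Let $f$ be a spherically symmetric probability density on $\R^d$, $d\ge1$, and write $f(t)$ for its value at distance $t$ from the origin. Suppose that, for some $\alpha>d$,
\begin{equation}\label{e:RV}
\lim_{t\to\infty}f(t\rho)/f(t)=\rho^{-\alpha},\qquad \rho>0.
\end{equation}
The sample $\Pn$ is a Poisson process with intensity $nf$. The cut-off $m=m(n)$ is a positive integer with $m\to\infty$ and $m/n\to0$.

Clusters are specified by measurable indicators $h_k:(\R^d)^k\to\{0,1\}$, with $h_1\equiv1$. Each $h_k$ is invariant under permutations and common translations of its arguments, and vanishes when their diameter exceeds a constant $L$. For $1\le\ell\le k$, put
$$
D_{k,\ell}=\int_{(\R^d)^{2k-\ell-1}}h_k(0,z_1,\dots,z_{k-1})\,h_k(0,z_1,\dots,z_{\ell-1},z_k,\dots,z_{2k-\ell-1})\dd\bz,
$$
with $D_{1,1}=1$. As is implicit in \cite{KO}, we exclude the case $D_{k,k}=0$, in which there are no clusters. Set
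$$
C_k=(s_{d-1}D_{k,k}/k!)^{1/k},\qquad \gamma_k=\alpha k-d,\qquad \gamma_{k,\ell}=\alpha(2k-\ell)-d.
$$
Choose a function $R_k(t)\to\infty$ with
\begin{equation}\label{e:R}
t^kR_k(t)^df\big(R_k(t)\big)^k\to\gamma_k,\qquad t\to\infty,
\end{equation}
and write $R_{k,n}=R_k(C_kn/m)$. Our last assumption is that the intensity at this radius has a limit:
\begin{equation}\label{e:xi}
\lambda_{k,n}:=nf(R_{k,n})\to\xi_k\in[0,\infty].
\end{equation}
The cases $\xi_k=0$, $0<\xi_k<\infty$ and $\xi_k=\infty$ are the sparse, critical and dense regimes. By Lemma \ref{l:limit}, $R_k$ always exists, and \eqref{e:xi} holds under the assumptions of \cite{KO}.

Call a Borel function $g:[0,\infty)\to\R$ \emph{admissible} if it has finitely many discontinuities and, for some $a,C>0$,
\begin{equation}\label{e:envelope}
|g(t)|\le C(1+\log_+t)\,\one\{t\ge a\},\qquad t\ge0.
\end{equation}

\begin{definition}[Layered tail sums]
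For admissible $g$ and $t>0$, let
$$
S_{k,n}(g)=\sum_{\Y\subset\Pn,\,|\Y|=k}h_k(\Y)\,g\Big(\frac{\mn(\Y)}{R_{k,n}}\Big),\qquad \nu_{k,n}(t)=S_{k,n}(\one_{[t,\infty)}).
$$
\end{definition}

\begin{definition}[Layered Hill estimator, \cite{KO}]
Let $U_k(m^k)$ be the $m^k$th largest of the numbers $h_k(\Y)\mn(\Y)$, listed with multiplicity as $\Y$ runs over the $k$-point subsets of $\Pn$. Put $U_k(m^k)=0$ if there are fewer than $m^k$ subsets. Then
$$
H_{k,m,n}=\frac1{m^k}\sum_{\Y\subset\Pn,\,|\Y|=k}h_k(\Y)\log_+\frac{\mn(\Y)}{U_k(m^k)}.
$$
\end{definition}

We write $u_{k,n}=U_k(m^k)/R_{k,n}$. The event $\{u_{k,n}=0\}$ will be seen to have vanishing probability, so the values given on it to $H_{k,m,n}$ and to the random centering below do not matter.

\section{Asymptotic properties of the layered Hill estimators}\label{sec:results}

\subsection{Consistency}

We begin with a law of large numbers for the tail sums. Let
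$$
\mu_k(g)=\gamma_k\int_0^\infty g(\rho)\rho^{-\gamma_k-1}\dd\rho .
$$

\begin{proposition}\label{p:lln}
For every $k\ge1$ and admissible $g$, we have $m^{-k}S_{k,n}(g)\toP\mu_k(g)$. Moreover, $u_{k,n}\toP1$.
\end{proposition}

\begin{theorem}\label{t:cons}
For every $k\ge1$, we have $H_{k,m,n}\toP1/(\alpha k-d)$.
\end{theorem}

\subsection{Asymptotic normality}

The regime enters only through the normalization $\tau_{k,n}$ and the weights $w_{k,\ell}$, $1\le\ell\le k$:
$$
\tau_{k,n}=\begin{cases}m^k&\text{if }\xi_k<\infty,\\ m^k\lambda_{k,n}^{k-1}&\text{if }\xi_k=\infty,\end{cases}
\qquad
w_{k,\ell}=\lim_{n\to\infty}\frac{m^k\lambda_{k,n}^{k-\ell}}{\tau_{k,n}}=
\begin{cases}\one\{\ell=k\}&\text{if }\xi_k=0,\\ \xi_k^{k-\ell}&\text{if }0<\xi_k<\infty,\\ \one\{\ell=1\}&\text{if }\xi_k=\infty.\end{cases}
$$
Define
$$
L_{k,\ell}=\binom k\ell\frac{\gamma_k\,D_{k,\ell}}{(k-\ell)!\,\gamma_{k,\ell}\,D_{k,k}},\qquad
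V_k(g)=\sum_{\ell=1}^kw_{k,\ell}L_{k,\ell}\,\gamma_{k,\ell}\int_0^\infty g(\rho)^2\rho^{-\gamma_{k,\ell}-1}\dd\rho,
$$
and let $\overline S_{k,n}(g)=\tau_{k,n}^{-1/2}\big(S_{k,n}(g)-\E S_{k,n}(g)\big)$.

\begin{proposition}\label{p:clt}
If $g_1,\dots,g_K$ are admissible, then $\big(\overline S_{k,n}(g_k)\big)_{k=1}^K$ converges in distribution to a vector of independent centered normal variables with variances $V_k(g_k)$.
\end{proposition}

Let $B_{k,\ell}$ be independent standard Brownian motions, and set
$$
W_k(t)=\sum_{\ell=1}^kw_{k,\ell}^{1/2}\,B_{k,\ell}\big(L_{k,\ell}\,t^{-\gamma_{k,\ell}}\big),\qquad t>0 .
$$
In each regime this is the process $W_k$ of \cite{KO}.

\begin{theorem}\label{t:clt}
For every $K\ge1$,
$$
\bigg(m^k\tau_{k,n}^{-1/2}\Big(H_{k,m,n}-m^{-k}\int_1^\infty\E[\nu_{k,n}(s)]\Big|_{s=u_{k,n}t}\frac{\dd t}t\Big)\bigg)_{k=1}^K
\Rightarrow\Big(\int_1^\infty W_k(t)\frac{\dd t}t\Big)_{k=1}^K .
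$$
\end{theorem}

\subsection{Non-random centering}

To center at the limit $1/(\alpha k-d)$, one needs a bound on the bias. We use the three conditions of \cite{KO}, the first of which is written there in polar coordinates. With $z_0=0$, let
$$
\Delta_{k,n}(t)=m^{k/2}\int_{|x|\ge t}\int_{(\R^d)^{k-1}}h_k(0,\bz)\,\bigg|\prod_{i=0}^{k-1}\frac{f(R_{k,n}x+z_i)}{f(R_{k,n})}-|x|^{-\alpha k}\bigg|\dd\bz\dd x .
$$
\begin{itemize}
\item[(C1)] For each $\delta_0>0$, we have $\Delta_{k,n}(\delta_0)\to0$, and there are $C,q,N>0$ such that $\Delta_{k,n}(t)\le Ct^{-q}$ for all $t\ge\delta_0$ and $n\ge N$.
\item[(C2)] $m^{k/2}\big[(C_kn/m)^kR_{k,n}^df(R_{k,n})^k-\gamma_k\big]\to0$.
\item[(C3)] $m^{k/2}/R_{k,n}\to0$.
\end{itemize}

\begin{theorem}\label{t:center}
If (C1)--(C3) hold for $k=1,\dots,K$, then
$$
\bigg(m^k\tau_{k,n}^{-1/2}\Big(H_{k,m,n}-\frac1{\alpha k-d}\Big)\bigg)_{k=1}^K\Rightarrow(Z_k)_{k=1}^K .
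$$
Here the $Z_k$ are independent centered normal variables with variances $\sum_{\ell=1}^kw_{k,\ell}A_{k,\ell,\alpha}$, where
$$
A_{k,\ell,\alpha}=L_{k,\ell}\,\frac{\gamma_{k,\ell}^2-2\alpha(k-\ell)\gamma_k}{\gamma_{k,\ell}^2\,\gamma_k^2}.
$$
\end{theorem}

\section{Proof of the Results}\label{sec:proofs}

When $k$ is fixed we drop the indices $k,m,n$, writing $R,\lambda,\tau,\gamma,h,S,\nu,u,H$, where $\gamma=\gamma_k$. We always take $n$ large, and $C^*$ denotes a constant that does not depend on $n$ and may change from line to line. By \eqref{e:R} and the definition of $\tau$, in every regime,
\begin{equation}\label{e:scales}
\frac{R^d\lambda^k}{m^k}\to\frac{\gamma}{C_k^k}=\frac{\gamma\,k!}{s_{d-1}D_{k,k}},\qquad \tau\asymp m^k(1+\lambda)^{k-1}.
\end{equation}
In particular $\lambda=o(m)$, and therefore
$$
\vep:=\sqrt\tau/m^k=O(m^{-1/2})\to0 .
$$

Everything rests on the next lemma. Write $g_n\rightsquigarrow g$ if $g_n$ and $g$ are admissible, \eqref{e:envelope} holds for all $g_n$ with the same $a$ and $C$, and, for all but finitely many $t>0$, we have $g_n(t_n)\to g(t)$ whenever $t_n\to t$. This includes the constant sequence $g_n=g$.

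\begin{lemma}\label{l:cum}
If $g_n\rightsquigarrow g$, then
$$
m^{-k}\,\E S(g_n)\to\mu_k(g),\qquad \Var\overline S(g_n)\to V_k(g),\qquad
\kappa_r\big(\overline S(g_n)\big)=O(\vep^{r-2})\quad(r\ge3).
$$
Consequently $\overline S(g_n)\Rightarrow N(0,V_k(g))$. In particular, $\overline S(g_n)=o_p(1)$ if $g_n\rightsquigarrow0$.
\end{lemma}

\begin{proof}
\underline{Step 1: cumulants as integrals.}
A \emph{diagram} of order $r$ is a partition $\pi$ of the cells of an $r\times k$ array such that the cells of each row lie in $k$ different blocks. Two rows are adjacent if some block meets both, and $\pi$ is \emph{connected} if this graph on the rows is connected. Attach variables $y_1,\dots,y_v\in\R^d$ to the $v=v(\pi)$ blocks, let $\by^{(j)}$ be the $k$-tuple of variables read along row $j$, and put
$$
I_\pi=\frac{n^v}{(k!)^r}\int_{(\R^d)^v}\prod_{j=1}^rh(\by^{(j)})\,g_n\Big(\frac{\mn(\by^{(j)})}R\Big)\prod_{i=1}^vf(y_i)\dd\by .
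$$
This integral converges absolutely, because $\int(1+\log_+|y|)^rf(y)\dd y<\infty$.

Expand $(k!\,S(g_n))^r$ as a sum over the $r\times k$ arrays of points of $\Pn$ with distinct entries in each row, and sort the arrays according to which entries coincide. The Mecke formula (Lemma \ref{l:prob}) gives $\E S(g_n)^r=\sum_\pi I_\pi$, the sum being over all diagrams of order $r$. Each $I_\pi$ factorizes over the connected components of $\pi$. So, if $c_j$ is the sum of $I_\pi$ over the connected diagrams of order $j$, then $\E S(g_n)^r=\sum_P\prod_{J\in P}c_{|J|}$, where $P$ runs over the partitions of $\{1,\dots,r\}$. These are the equations that determine cumulants recursively from moments. Hence
\begin{equation}\label{e:diagram}
\kappa_r\big(S(g_n)\big)=\sum_{\pi\text{ connected, of order }r}I_\pi .
\end{equation}

\underline{Step 2: the limit of a connected diagram.}
Substitute $y_i=Rx+z_i$, with $z_1=0$. By translation invariance,
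$$
\frac{I_\pi}{R^d\lambda^v}=\frac1{(k!)^r}\int_{\R^d}\int_{(\R^d)^{v-1}}\prod_{j=1}^rh(\bz^{(j)})\,g_n\big(\mn(x+\bz^{(j)}/R)\big)\prod_{i=1}^v\frac{f(R|x+z_i/R|)}{f(R)}\dd\bz\dd x .
$$
By Lemma \ref{l:RV}, the integrand tends to $g(|x|)^r|x|^{-\alpha v}\prod_jh(\bz^{(j)})$ almost everywhere. Wherever the integrand is non-zero, every $i$ satisfies $|z_i|\le rL$, since $\pi$ is connected, and $|x+z_i/R|\ge a$, by \eqref{e:envelope}. Once $rL/R\le a/2$, this forces $|x|\ge a/2$ and $|x|/2\le|x+z_i/R|\le2|x|$. Fix $\alpha'\in(d,\alpha)$. By Potter's bound, the integrand is then dominated by the integrable function
$$
C^*(1+\log_+|x|)^r\,|x|^{-\alpha'v}\,\one\big\{|x|\ge a/2,\ \max_i|z_i|\le rL\big\}.
$$
Dominated convergence and \eqref{e:scales} give
\begin{equation}\label{e:limit}
\frac{I_\pi}{m^k\lambda^{v-k}}\to\frac{\gamma\,D_\pi}{(k!)^{r-1}D_{k,k}}\int_0^\infty g(\rho)^r\rho^{d-1-\alpha v}\dd\rho,
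\qquad D_\pi:=\int_{(\R^d)^{v-1}}\prod_{j=1}^rh(\bz^{(j)})\dd\bz .
\end{equation}

\underline{Step 3: counting blocks.}
For $r=1$ there is one diagram, with $v=k$ and $D_\pi=D_{k,k}$, and \eqref{e:limit} is the assertion about the mean.

For $r=2$, a connected diagram matches $\ell\ge1$ cells of the first row with $\ell$ cells of the second. There are $\binom k\ell^2\ell!=\binom k\ell k!/(k-\ell)!$ such diagrams. Each has $v=2k-\ell$ and, taking $y_1$ to be a shared variable, $D_\pi=D_{k,\ell}$. Since $m^k\lambda^{k-\ell}/\tau\to w_{k,\ell}$, \eqref{e:diagram} and \eqref{e:limit} give $\tau^{-1}\Var S(g_n)\to V_k(g)$.

For $r\ge3$, order the rows of a connected diagram so that each row after the first is adjacent to an earlier one. Each such row brings at most $k-1$ new blocks, so $0\le v-k\le(r-1)(k-1)$. By \eqref{e:scales}--\eqref{e:limit},
$$
\big|\kappa_r\big(\overline S(g_n)\big)\big|\le C^*\,\frac{m^k(1+\lambda)^{(r-1)(k-1)}}{\tau^{r/2}}
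\le C^*\,\frac{m^k(\tau/m^k)^{r-1}}{\tau^{r/2}}=C^*\vep^{r-2}.
$$
The convergence in distribution follows by the method of moments (Lemma \ref{l:prob}).
\end{proof}

\subsection{Proof of Consistency}

The estimator is linked to the counts by two identities, which follow directly from the definitions and hold whether or not there are ties:
\begin{equation}\label{e:identities}
\{u\ge t\}=\{\nu(t)\ge m^k\}\quad\text{for }t>0,\qquad\quad H=m^{-k}\int_u^\infty\nu(t)\frac{\dd t}t\quad\text{if }u>0 .
\end{equation}
In the same way, $S(\log_+)=\int_1^\infty\nu(t)\dd t/t$.

\begin{proof}[Proof of Proposition \ref{p:lln}]
By Lemma \ref{l:cum}, $m^{-k}S(g)$ has mean $\mu_k(g)+o(1)$ and variance $O(\vep^2)$, which proves the first claim. In particular $m^{-k}\nu(t)\toP t^{-\gamma}$. By \eqref{e:identities}, $\Pr(u\ge t)$ thus tends to $1$ for $0<t<1$ and to $0$ for $t>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cons}]
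If $u\ge1/2$, then $|H-m^{-k}S(\log_+)|\le|\log u|\,m^{-k}\nu(1/2)$. By Proposition \ref{p:lln}, this bound is $o_p(1)$ and $m^{-k}S(\log_+)\toP\mu_k(\log_+)=1/\gamma$.
\end{proof}

\subsection{Proof of Asymptotic Normality}

\begin{proof}[Proof of Proposition \ref{p:clt}]
Let $T_n=\log(n/m)$. Then $g_k\one_{[0,T_n]}\rightsquigarrow g_k$ and $g_k\one_{(T_n,\infty)}\rightsquigarrow0$. By Lemma \ref{l:cum}, it is enough to show that the $K$ variables $S_{k,n}(g_k\one_{[0,T_n]})$ are independent for large $n$. For suitable $a>0$, the $k$th of them depends only on the points of $\Pn$ in the annulus
$$
\{y: aR_{k,n}\le|y|\le T_nR_{k,n}+L\}.
$$
Taking logarithms in \eqref{e:R} and using $\log f(t)\sim-\alpha\log t$, we find
\begin{equation}\label{e:growth}
R_{k,n}=(n/m)^{1/(\alpha-d/k)+o(1)}.
\end{equation}
The exponent $1/(\alpha-d/k)$ is strictly decreasing in $k$. So the annuli are eventually disjoint, and the restrictions of $\Pn$ to them are independent.
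\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Fix $k$ and put $X(t)=\overline S(\one_{[t,\infty)})$. By \eqref{e:identities}, the $k$th coordinate in the theorem equals $\int_u^\infty X(t)\dd t/t$. Formula \eqref{e:diagram} with $r=2$ shows that $\Var\nu(t)$ is non-increasing in $t$. Hence $\E X(t)^2\le\E X(1/2)^2\le C^*$ for all $t\ge1/2$. On the event $\{1/2\le u\le2\}$, the Cauchy--Schwarz inequality gives
$$
\Big|\int_1^uX(t)\frac{\dd t}t\Big|^2\le|\log u|\int_{1/2}^2X(t)^2\frac{\dd t}t .
$$
The last integral has bounded expectation, and $u\toP1$. Therefore
\begin{equation}\label{e:linear}
\int_u^\infty X(t)\frac{\dd t}t=\overline S(\log_+)+o_p(1).
\end{equation}
Now apply Proposition \ref{p:clt} with every $g_k=\log_+$. The variables $\int_1^\infty W_k(t)\dd t/t$ have the resulting limit law: they are independent, centered and normal, with variances
\[
\sum_{\ell=1}^kw_{k,\ell}L_{k,\ell}\int_1^\infty\!\!\int_1^\infty(s\vee t)^{-\gamma_{k,\ell}}\frac{\dd s}s\frac{\dd t}t
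=\sum_{\ell=1}^k\frac{2w_{k,\ell}L_{k,\ell}}{\gamma_{k,\ell}^2}=V_k(\log_+).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:center}}

Define the normalized bias $b(t)=\vep^{-1}\big(m^{-k}\E\nu(t)-t^{-\gamma}\big)$, so that
\begin{equation}\label{e:split}
m^{-k}\nu(t)=t^{-\gamma}+\vep\big(X(t)+b(t)\big).
\end{equation}
Conditions (C1)--(C3) are used only in the following deterministic estimate.

\begin{lemma}\label{l:bias}
Under (C1)--(C3), $\ \sup_{t\ge1/2}|b(t)|\to0$ and $\int_{1/2}^\infty|b(t)|\dd t/t\to0$.
\end{lemma}

\begin{proof}
Let
$$
M(t)=\frac{n^k}{k!\,m^k}\int_{(\R^d)^k}h(\by)\,\one\{|y_1|\ge tR\}\prod_{i=1}^kf(y_i)\dd\by .
$$
If $h(\by)=1$, then $|y_1|-L\le\mn(\by)\le|y_1|$. The Mecke formula therefore gives
$$
M(t+L/R)\le m^{-k}\E\nu(t)\le M(t).
$$
In $M(t)$, substitute $y_{i+1}=Rx+z_i$, with $z_0=0$. Replacing $\prod_if(Rx+z_i)/f(R)$ by $|x|^{-\alpha k}$ changes $M(t)$ by at most $C^*m^{-k/2}\Delta_{k,n}(t)$, in view of \eqref{e:scales}, and turns it into
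$$
\frac{R^d\lambda^k}{k!\,m^k}\,D_{k,k}\,s_{d-1}\frac{t^{-\gamma}}\gamma=\big(1+o(m^{-k/2})\big)\,t^{-\gamma},
$$
by (C2). Next, (C3) gives $0\le t^{-\gamma}-(t+L/R)^{-\gamma}\le(2\gamma L/R)\,t^{-\gamma}=o(m^{-k/2})\,t^{-\gamma}$ for $t\ge1/2$. Since $\Delta_{k,n}$ is non-increasing and $\vep^{-1}\le m^{k/2}$, we obtain
$$
|b(t)|\le C^*\Delta_{k,n}(t)+o(1)\,t^{-\gamma},\qquad t\ge1/2,
$$
with $C^*$ and $o(1)$ independent of $t$. Both claims now follow from (C1), the second by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:center}]
Put $Q=\vep^{-1}(u^{-\gamma}-1)$, with $Q=\infty$ if $u=0$. Integrate \eqref{e:split} against $\mathrm dt/t$ over $[u,\infty)$. By \eqref{e:identities}, \eqref{e:linear} and Lemma \ref{l:bias},
\begin{equation}\label{e:expansion}
\vep^{-1}(H-1/\gamma)=Q/\gamma+\overline S(\log_+)+o_p(1).
\end{equation}

We claim that $Q=-X(1)+o_p(1)$. Fix $s\in\R$ and let $t_n=(1+\vep s)^{-1/\gamma}$, so that $t_n\to1$. By \eqref{e:identities} and \eqref{e:split},
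\begin{equation}\label{e:switch}
\{Q\le s\}=\{u\ge t_n\}=\{m^{-k}\nu(t_n)\ge1\}=\{-X(1)\le s+\eta_n(s)\},
\end{equation}
where $\eta_n(s)=X(t_n)-X(1)+b(t_n)$. As $\one_{[t_n,\infty)}-\one_{[1,\infty)}\rightsquigarrow0$, Lemmas \ref{l:cum} and \ref{l:bias} show that $\eta_n(s)=o_p(1)$.

Given $\delta,A>0$, with probability tending to one we thus have $|\eta_n(s)|<\delta$ at each of the finitely many $s\in\delta\mathbb Z$ with $|s|\le A+2\delta$. Suppose that this holds and that $|X(1)|\le A$. Choose $j\in\mathbb Z$ with $j\delta\le-X(1)<(j+1)\delta$. Then \eqref{e:switch}, at $s=(j-1)\delta$ and $s=(j+2)\delta$, gives $(j-1)\delta<Q\le(j+2)\delta$. Hence
$$
\limsup_{n\to\infty}\Pr\big(|Q+X(1)|>2\delta\big)\le\limsup_{n\to\infty}\Pr\big(|X(1)|>A\big)\le C^*/A^2,
$$
and letting $A\to\infty$ proves the claim.

Now \eqref{e:expansion} becomes
$$
m^k\tau_{k,n}^{-1/2}\big(H_{k,m,n}-1/\gamma_k\big)=\overline S_{k,n}(g_k)+o_p(1),\qquad g_k(t)=(\log t-1/\gamma_k)\,\one\{t\ge1\}.
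$$
Proposition \ref{p:clt} completes the proof. Indeed, since $\gamma_{k,\ell}-\gamma_k=\alpha(k-\ell)$,
\[
V_k(g_k)=\sum_{\ell=1}^kw_{k,\ell}L_{k,\ell}\Big(\frac2{\gamma_{k,\ell}^2}-\frac2{\gamma_{k,\ell}\gamma_k}+\frac1{\gamma_k^2}\Big)=\sum_{\ell=1}^kw_{k,\ell}A_{k,\ell,\alpha}.\qedhere
\]
\end{proof}

\appendix

\section{The radius and the limiting intensity}

In \cite{KO} it is assumed, among other things, that $m=\lfloor n^\beta\rfloor$ for some $\beta\in(0,1)$ and that the slowly varying function $\mathcal L(t)=t^\alpha f(t)$ is eventually monotone. The following lemma, which parallels Lemma A.1 there, shows that this is a special case of our setting.

\begin{lemma}\label{l:limit}
Under \eqref{e:RV}, there is a function $R_k(t)\to\infty$ satisfying \eqref{e:R}. If $m=\lfloor n^\beta\rfloor$ and $\mathcal L$ is eventually monotone, then \eqref{e:xi} holds for every such function.
\end{lemma}

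\begin{proof}
The function $t^{-d/k}/f(t)$ is regularly varying with index $\alpha-d/k>0$. If $\psi$ is its asymptotic inverse (Lemma \ref{l:RV}), then $R_k(t)=\psi(\gamma_k^{-1/k}t)$ satisfies \eqref{e:R}.

For any choice of $R_k$, we have $R^d\lambda^k\sim cm^k$, with $c=\gamma_k/C_k^k$, and $R^\alpha\lambda=n\mathcal L(R)$. Eliminating the powers of $R$ gives
$$
\lambda^{\alpha k-d}\sim c^\alpha\,n^{\alpha\beta k-d}\,\mathcal L(R)^{-d}.
$$
By \eqref{e:growth}, which does not use \eqref{e:xi}, $\mathcal L(R)=n^{o(1)}$. So $\lambda$ tends to $0$ or $\infty$ if $\alpha\beta k\ne d$. If $\alpha\beta k=d$, then $\lambda$ has a limit in $[0,\infty]$ because $\mathcal L$ does.
\end{proof}

\section{Technical tools}

\begin{lemma}[Regular variation; {\cite[Theorems 1.5.2, 1.5.6, 1.5.12 and Proposition 1.3.6]{BGT}}]\label{l:RV}
\leavevmode
\begin{itemize}
\item[(i)] The convergence in \eqref{e:RV} is locally uniform in $\rho\in(0,\infty)$, and $\log f(t)/\log t\to-\alpha$ as $t\to\infty$.
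\item[(ii)] (Potter's bound.) For every $a>0$ and $\alpha'<\alpha$, there are $C$ and $t_0$ such that $f(t\rho)/f(t)\le C\rho^{-\alpha'}$ for all $\rho\ge a$ and $t\ge t_0$.
\item[(iii)] If $\varphi$ is regularly varying with positive index, there is a function $\psi(t)\to\infty$ with $\varphi(\psi(t))\sim t$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}[Mecke formula and method of moments]\label{l:prob}
\leavevmode
\begin{itemize}
\item[(i)] \cite[Theorem 4.4]{LP} Let $\phi:(\R^d)^v\to\R$ be measurable. The sum of $\phi$ over all ordered $v$-tuples of distinct points of $\Pn$ has expectation $n^v\int\phi(\by)\prod_{i=1}^vf(y_i)\dd\by$, provided that $\phi\ge0$ or the integral converges absolutely.
\item[(ii)] \cite[Theorem 30.2]{Billingsley} If all moments, or equivalently all cumulants, of random variables $F_n$ converge to those of $N(0,\sigma^2)$, where $\sigma^2\ge0$, then $F_n\Rightarrow N(0,\sigma^2)$.
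\end{itemize}
\end{lemma}

\end{document}
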